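\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{{\cal N}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\alg}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}
\baselineskip=15.5pt

\begin{titlepage}
\vfil
\begin{center}
{\huge Two-Body Forces on Giant Gravitons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfil
\begin{center}
{\large Abstract}
\end{center}
The anomalous dimension of a giant graviton with $n$ quanta in its spherically symmetric mode is known from Bohr-Sommerfeld quantization. We extend this result to all spherical harmonics of all worldvolume fields, for D3, M2 and M5 probes expanded either in AdS or on the sphere. A complex choice of gauge shows that cubic resonances are absent. It also reduces the quartic resonant Hamiltonian to a single vertex, with no expansion in the size of the brane. We diagonalize the resulting two-body force in closed form. It is never repulsive, and it shifts exactly one supermultiplet for each pair of integers $k,L\ge0$. For both kinds of D3-brane the shift is $-(k+1)(k+2)(k+L+2)(k+L+3)N/J^2$. The known spherical results follow from the case $k=L=0$.
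\vfil
\vfil
\end{titlepage}

\section{Introduction}

Under the AdS/CFT correspondence \cite{adscft}, certain half-BPS operators of large R-charge $J$ are described by spherical branes, the giant gravitons \cite{giants,grisaru,hashimoto}. Their vibrations give access to non-BPS operators at strong coupling and beyond the planar approximation. The linearized frequencies are commensurate and independent of the size of the brane \cite{das}, so the linearized spectrum is highly degenerate. The anomalous dimensions come from the interactions which split these levels.

Ouyang \cite{ouyang} computed this effect for the breathing mode, in which the brane stays spherical. For D3-branes he found
\begin{equation}
E-J=2n-\frac{6n^2N}{J^2}+\dots ,
\label{old}
\end{equation}
with similar formulas for M-branes, and he interpreted the correction as a two-body force. The corresponding mode of the membrane in the plane-wave matrix model was treated in \cite{dsv}, and some other low-lying states of that model in \cite{dsv2,kp}. Hellerman, Maeda and Watanabe \cite{hmw} studied three-dimensional superconformal theories at large charge. They identified the leading interaction on moduli space as a Fradkin-Tseytlin-Paneitz-Riegert term, wrote its quartic vertex, and computed the shifts of a few low-lying states. For a brane, their derivative expansion corresponds to a radius much larger than that of AdS. More recently, the binding energies of bulk gravitons to a maximal giant have been extracted from correlation functions \cite{cjz}. To our knowledge, the force between two general worldvolume excitations has not been found.

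In this paper we determine that force for all six giant gravitons considered in \cite{ouyang}, in the same probe approximation. Once spherical symmetry is dropped there are infinitely many resonantly coupled modes. The Bohr-Sommerfeld integral must then be replaced by a Birkhoff normal form, or resonant Hamiltonian, as in studies of weakly nonlinear fields in AdS \cite{flow}. Computed directly, this would involve a quartic vertex together with all exchanges between cubic vertices. We avoid the exchanges by a counting argument similar to those used for maximally helicity violating amplitudes \cite{rs,csw}.

Section 2 derives the resonant Hamiltonian (\ref{H4}) for the radial and orbital fluctuations. Section 3 extends it to all fields by supersymmetry and obtains the two-body spectrum (\ref{gamma}). Section 4 returns to the breathing mode, for which we give the Bohr-Sommerfeld series to all orders. Sections 5 and 6 list the results for D3-branes and M-branes, and include an independent check on the non-spherical modes. Section 7 discusses the field theory interpretation and the range of validity.

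\section{Non-Spherical Oscillations in $AdS\times S$}

Consider a $p$-brane with $p=2,3$ or $5$, and put $\nu=(p-1)/2$. In this section we keep two worldvolume fields, the radius of the brane and its position along its orbit. Both are arbitrary functions on the worldvolume. The other fields appear at least quadratically in the action, so this is a consistent truncation.

We measure lengths in units of the radius of the factor in which the brane expands. All six cases are then described by
\begin{gather}
ds^2=-\ep(1+\ep r^2)\,d\xi^2+\ep\,d\chi^2+\frac{dr^2}{1+\ep r^2}+r^2d\Omega_p^2 ,
\label{metric}\\
S=-\cN\int d\tau\int_{S^p}\left(\sqrt{-\det G}-r^{p+1}\dot\xi\right).
\label{action}
\end{gather}
Here $G$ is the induced metric, and integrals over $S^p$ are normalized to unit volume. Let $t$ be global time and $\psi$ the angle conjugate to $J$. A brane in AdS has $\ep=+1$ and $(\xi,\chi)=(t,\psi/\nu)$. A brane on the sphere has $\ep=-1$ and $(\xi,\chi)=(\psi,t/\nu)$.

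The giant graviton is the solution $r=r_0$, $\chi=\xi$, and it has $p_\chi=\ep\cN r_0^{2\nu}$. We allow any $r_0>0$ in AdS and any $0<r_0<1$ on the sphere. The excitation energy and the effective coupling are
\begin{equation}
H=-(p_\xi+p_\chi),\qquad g=\frac{1}{\cN r_0^{\,p+1}} .
\end{equation}
With the standard tensions and radii \cite{ouyang}, their values are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcccc}
\hline
 & $\cN$ & $r_0^{2\nu}$ & $H$ & $g$\\
\hline
D3 in $AdS_5$ or $S^5$ & $N$ & $J/N$ & $E-J$ & $N/J^2$\\
M2 in $AdS_4$ & $\sqrt{N/2}$ & $J/\sqrt{2N}$ & $E-J/2$ & $4N/J^3$\\
M2 in $S^4$ & $N$ & $J/N$ & $E/2-J$ & $N^2/J^3$\\
M5 in $AdS_7$ & $2N^2$ & $J/N^2$ & $E-2J$ & $N/(2J^{3/2})$\\
M5 in $S^7$ & $N$ & $J/N$ & $2E-J$ & $N^{1/2}/J^{3/2}$\\
\hline
\end{tabular}
\end{center}

We state the result before deriving it. Let $Y_{\ell m}$ be real orthonormal harmonics on $S^p$. There are two towers of oscillators, $a_{\ell m}$ with $\ell\ge1$ and $b_{\ell m}$ with $\ell\ge0$, whose complex conjugates we denote by bars. The breathing mode is $b_0$. Setting $a_0=0$, we collect them in an auxiliary field $f$ and expand its square:
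\begin{equation}
\begin{split}
f&=\sum_{\ell,m}\sqrt{\frac{\nu}{\ell+\nu}}\left(a_{\ell m}e^{-i\ell T}+\bar b_{\ell m}e^{i(\ell+2\nu)T}\right)Y_{\ell m},\\
f^2&=\sum_{M,L,m}F_{MLm}\,e^{-iMT}\,Y_{Lm}.
\end{split}
\label{f}
\end{equation}
There is a canonical transformation, defined order by order in the amplitudes, after which $H=H_2+H_4+\dots$, with no cubic term and with
\begin{align}
H_2&=\sum_{\ell,m}\left[\ell\,|a_{\ell m}|^2+(\ell+2\nu)\,|b_{\ell m}|^2\right],
\label{H2}\\
H_4&=-\frac{g}{32\nu^2}\sum_{M,L,m}\Pi(M,L)\,|F_{MLm}|^2 ,
\label{H4}\\
\Pi(M,L)&=(M-L)(M-L-2)(M+L+2\nu)(M+L+2\nu-2).
\label{Pi}
\end{align}
The omitted terms have degree $d\ge5$ in the oscillators and scale as $\cN^{1-d/2}$ at fixed $r_0$. The dependence of $H_4$ on $r_0$ is exact.

\subsection{The Action in a Complex Gauge}

Define a new coordinate $T$ by
\begin{equation}
\xi=T+\lambda\int_{r_0}^{r}\frac{dr'}{r'(1+\ep r'^2)}
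\label{T}
\end{equation}
and use it as worldvolume time. For real $\lambda$ this is an ordinary change of gauge, which preserves the symplectic form on the space of solutions and the conserved charges. The integral vanishes on the giant graviton. At any fixed order in the fluctuations these statements are therefore polynomial identities in $\lambda$, and they continue to hold for complex $\lambda$.

We take $\lambda=i$. The metric becomes
\begin{equation}
ds^2=r^2(-dT^2+d\Omega_p^2)+\ep\,dA\,dB,
\end{equation}
where $A=\log r+i(\chi-T)$ and $B=\log r-i(\chi+T)$. The Wess-Zumino term changes by the time derivative of a function of $r$, which affects neither $H$ nor $p_\chi$. The Lagrangian is
\begin{equation}
{\cal L}=-\cN\int_{S^p}r^{p+1}\left[\sqrt{\Big(1+\frac{\ep\,\pa A\cdot\pa B}{2r^2}\Big)^2-\frac{(\pa A)^2(\pa B)^2}{4r^4}}-1\right],
\label{LAB}
\end{equation}
with derivatives contracted using $-dT^2+d\Omega_p^2$. The advantage of this gauge is that $A$ is constant on the giant graviton.

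Introduce fluctuations $u,v$ by
\begin{equation}
A=\log r_0+\frac1\nu\log(1+v),\qquad B=\log r_0-2iT+\frac1\nu\log(1+u),
\label{uv}
\end{equation}
so that $r^{2\nu}=r_0^{2\nu}(1+u)(1+v)$. A translation of $T$ at fixed $u,v$ shifts $\xi$ and $\chi$ equally, so its generator is $H$. With $j=\ep\cN r_0^{2\nu}/\nu$, expanding the square root gives ${\cal L}={\cal L}_0+{\cal L}_1$, where
\begin{align}
{\cal L}_0&=\frac{j}{2\nu}\int_{S^p}\left[\dot u\dot v-\nabla u\cdot\nabla v-2i\nu(1+u)\dot v\right],\\
{\cal L}_1&=\frac{\cN r_0^{2\nu-2}}{8\nu^2}\int_{S^p}(\pa v)^2\,R(u)+O(v^3),
\label{L1}\\
R(u)&=(1+u)^{1-1/\nu}\left[4+\frac{4i\dot u}{\nu(1+u)}+\frac{(\pa u)^2}{\nu^2(1+u)^2}\right].
\label{R}
\end{align}
Here ${\cal L}_0$ is exactly the term $-\frac12\ep\cN\int r^{2\nu}\pa A\cdot\pa B$, and it describes a free field. Every remaining term contains at least two powers of $v$. We have not expanded in $u$ or in $1/r_0$.

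\subsection{The Hamiltonian at Fixed Charge}

Instead of the momenta $\pi_u,\pi_v$ we use the velocities that ${\cal L}_0$ would assign to them,
\begin{equation}
v'=\frac{2\nu}{j}\pi_u,\qquad u'=\frac{2\nu}{j}\pi_v+2i\nu(1+u).
\end{equation}
The Legendre transform is
\begin{equation}
H=\frac{j}{2\nu}\int_{S^p}\left[u'v'+\nabla u\cdot\nabla v-(\dot u-u')(\dot v-v')\right]-{\cal L}_1 .
\end{equation}
We count $v'$ as one power of $v$. By (\ref{L1}), the true velocities obey $\dot u-u'=O(v)$ and $\dot v-v'=O(v^2)$. Hence
\begin{equation}
H=\frac{j}{2\nu}\int_{S^p}\left[u'v'+\nabla u\cdot\nabla v\right]-{\cal L}_1\Big|_{\dot u=u',\ \dot v=v'}+O(v^3).
\label{Hchiral}
\end{equation}
A shift of $\chi$ multiplies $1+u$ and $1+v$ by opposite phases. Its generator is therefore, without approximation,
\begin{equation}
p_\chi=\frac{ij}{2}\int_{S^p}\left[(1+v)u'-(1+u)v'-2i\nu(1+u)(1+v)\right].
\end{equation}

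Now expand the canonical variables in the modes of ${\cal L}_0$,
\begin{equation}
u=u_0+c_uf,\quad u'=c_u\pa_Tf,\quad v=v_0+c_v\bar f,\quad v'=c_v\pa_T\bar f\qquad(T=0).
\label{modes}
\end{equation}
The variables $u_0,v_0$ are constant on the sphere, and for the moment barred and unbarred oscillators are independent. We fix the normalization by
\begin{equation}
c_uc_v=\frac1j,\qquad \frac{c_u}{c_v}=1+\frac{\ep}{r_0^2}.
\label{c}
\end{equation}
The two right sides have the same sign, so $c_u$ and $c_v$ are real. The nonzero brackets are $\{a,\bar a\}=\{b,\bar b\}=-i$ and $\{u_0,v_0\}=-i/j$. The first term of (\ref{Hchiral}) becomes $H_2$, and
\begin{equation}
p_\chi/\nu=j(1+u_0)(1+v_0)+\sum(\bar aa-\bar bb).
\end{equation}
We fix $p_\chi=\nu j$ and use the shift symmetry to set $u_0=0$. Then $v_0=-\sum(\bar aa-\bar bb)/j$, and the oscillators are canonical coordinates on the reduced phase space.

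On the sphere this procedure fixes $E$ rather than $J$. However, $H_2$ does not depend on $r_0$, and $\nu E-J$ is quadratic in the oscillators. Expressing $r_0$ through $J$, as in the table, therefore changes $H_2+H_4$ only at sixth order.

\subsection{Selection Rules}

Call $\bar a,b$ the $v$-oscillators and $a,\bar b$ the $u$-oscillators. A monomial has type $(\alpha,\beta)$ if it contains $\alpha$ of the former and $\beta$ of the latter. Since $v_0$ has type $(1,1)$, equation (\ref{Hchiral}) says that
\begin{equation}
H=H_2+V_2+V_3+\dots ,
\end{equation}
where $V_\alpha$ contains exactly $\alpha$ $v$-oscillators and any number of $u$-oscillators. The term $V_2$ is minus the vertex displayed in (\ref{L1}).

Let $\langle\,\cdot\,\rangle$ denote the average over the periodic flow of $H_2$. We remove $V_\alpha-\langle V_\alpha\rangle$ successively for $\alpha=2,3,\dots$, each time by a canonical transformation whose generator contains $\alpha$ $v$-oscillators. A Poisson bracket with such a generator raises the number of $v$-oscillators by $\alpha-1\ge1$. Each coefficient thus receives finitely many contributions, and the sums over intermediate modes are finite by angular momentum conservation. The result is a normal form
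\begin{equation}
H=H_2+\langle V_2\rangle+(\text{resonant terms with }\alpha\ge3).
\label{chiralNF}
\end{equation}
In particular, exchange processes make no contribution of type $(2,2)$.

The remaining cubic and quartic terms are fixed by the reality of the original problem. We first identify the real solutions at linear order. In the gauge $\xi=\tau$, write $r=r_0(1+\sigma)$ and $\chi=\xi+\varphi$, with $\sigma$ and $\varphi$ real. Equations (\ref{T}) and (\ref{uv}) give
\begin{equation}
v=\nu\Big(\frac{\ep r_0^2}{1+\ep r_0^2}\,\sigma+i\varphi\Big),\qquad
u=2\nu\sigma-v=\Big(1+\frac{\ep}{r_0^2}\Big)v^*+\frac{\ep}{r_0^2}\,v .
\label{real}
\end{equation}
The linear part of the transformation leading to (\ref{chiralNF}) has a generator of type $(2,0)$. It leaves the $v$-oscillators unchanged and adds multiples of them to the $u$-oscillators. In the new variables a linearized solution is therefore, up to constants, $v=c_v\bar f$ and $u=c_uf+(\text{terms with the frequencies of }\bar f)$. For each $\ell$, the frequencies in $f$ differ from those in $\bar f$. Comparison with (\ref{c}) and (\ref{real}) then shows that $\bar f=f^*$ on real solutions, to linear order.

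The linear parts of our normal coordinates are thus real canonical coordinates, and we may start from them to construct the usual real normal form. The two normal forms are related by a canonical transformation with generator $K_3+K_4+\dots$, where $K_d$ has degree $d$.

Their cubic terms differ by $\{H_2,K_3\}$. This has zero average while both cubic terms are resonant, so it vanishes. The common cubic term is then real, and by (\ref{chiralNF}) it contains only the types $(2,1)$ and $(3,0)$. Complex conjugation exchanges $(\alpha,\beta)$ with $(\beta,\alpha)$, so the cubic term is zero.

The quartic terms now differ by $\{H_2,K_4\}$, which vanishes for the same reason. Of the types $(2,2)$, $(3,1)$ and $(4,0)$ allowed by (\ref{chiralNF}), only the first is compatible with reality. We conclude that $H_4$ is the part of $\langle V_2\rangle$ quadratic in $u$.

\subsection{The Quartic Vertex}

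To average, we evaluate $V_2$ on the free solutions $u=c_uf$, $v=c_v\bar f$ and integrate over a period of $T$. Let
\begin{equation}
D=-\pa_T^2+\nabla^2+2i\nu\pa_T
\end{equation}
and let $\bar D$ be its transpose. The free equations $Du=\bar Dv=0$ imply $(\pa u)^2=\frac12Du^2$ and $(\pa v)^2=\frac12\bar Dv^2$. The quadratic part of (\ref{R}) is then
\begin{equation}
\frac{1}{\nu^2}\left[(\pa u)^2-4iu\dot u-2(\nu-1)u^2\right]=\frac{1}{2\nu^2}\left[D-4i\pa_T-4(\nu-1)\right]u^2 .
\end{equation}
After an integration by parts,
\begin{equation}
H_4=-\frac{\cN r_0^{2\nu-2}}{32\nu^4j^2}\int_0^{2\pi}\frac{dT}{2\pi}\int_{S^p}\bar f^2\,D\left[D-4i\pa_T-4(\nu-1)\right]f^2 .
\label{vertex}
\end{equation}
On $e^{-iMT}Y_{Lm}$ the operator $D$ has eigenvalue $(M-L)(M+L+2\nu)$. The operator in square brackets has the same eigenvalue with $M$ replaced by $M-2$. The prefactor equals $-g/32\nu^2$, and we arrive at (\ref{H4}).

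The polynomial $\Pi$ is the eigenvalue of the Paneitz operator on $\mathbb{R}\times S^p$ at frequency $M+\nu-1$. For $p=2$, (\ref{vertex}) has the form of the large-charge vertex of \cite{hmw}. Our derivation shows that, for a brane of finite size, the rest of the Dirac action does not correct it.

\section{Two-Body Forces}

We now quantize, and restore the transverse scalars, the fermions, and the gauge or tensor field. We take the quartic Hamiltonian to be normal ordered. Another ordering would add a one-body operator without changing the two-body force. Our choice is the one for which single quanta, which lie in short multiplets, keep their BPS energies.

The result of this section is the following. The full normal form has no cubic term. Its quartic term conserves the number of quanta, and is a sum over pairs of a two-body operator $h$. For each pair of integers $k,L\ge0$ there is one irreducible two-particle supermultiplet $\cW_{k,L}$ on which $h$ takes the value
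\begin{equation}
\boxed{\ \gamma_{k,L}=-\frac{g}{\nu^2}\,\frac{(\nu)_{k+2}\,(2\nu)_{k+L+2}}{k!\,(\nu+1)_{k+L}}\ }
\label{gamma}
\end{equation}
where $(x)_n=x(x+1)\cdots(x+n-1)$. On the orthogonal complement of these multiplets $h$ vanishes. The multiplet $\cW_{k,L}$ is generated by the states $F^\dagger_{MLm}|0\rangle$ with $M=L+2k+4$.

\subsection{Radial and Orbital Modes}

Consider states with two $a$ quanta. On these, (\ref{H4}) is a sum of operators of rank one, built from the mutually orthogonal vectors $F^\dagger_{MLm}|0\rangle$ with $M=L+2s$, $s\ge0$. We need only the norms of these vectors.

The addition theorem reads $\sum_mY_{\ell m}(\Omega)Y_{\ell m}(\Omega')=\frac{\ell+\nu}{\nu}C_\ell^\nu(x)$, where $x=\Omega\cdot\Omega'$ and $C^\nu_\ell$ is a Gegenbauer polynomial. With $q=e^{-iT}$, it gives
\begin{equation}
\langle0|f(T,\Omega)f^\dagger(0,\Omega')|0\rangle=\sum_{\ell\ge1}q^\ell C_\ell^\nu(x)=(1-2qx+q^2)^{-\nu}-1 .
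\label{prop}
\end{equation}
The two-point function of $f^2$ is twice the square of this. The subtracted constant affects only terms with $s=0$, for which $\Pi=0$, so we may drop it. Gegenbauer's connection formula \cite{dlmf} states that
\begin{equation}
(1-2qx+q^2)^{-2\nu}=\sum_{L,s\ge0}q^{L+2s}\,\frac{(\nu)_s(2\nu)_{L+s}}{s!\,(\nu+1)_{L+s}}\;\frac{L+\nu}{\nu}\,C_L^\nu(x).
\end{equation}
For $s\ge1$ we read off
\begin{equation}
\big\|F^\dagger_{L+2s,L,m}|0\rangle\big\|^2=2\,\frac{(\nu)_s(2\nu)_{L+s}}{s!\,(\nu+1)_{L+s}} .
\label{norm}
\end{equation}
From (\ref{Pi}) we also have
\begin{equation}
\Pi(L+2s,L)=16\,s(s-1)(L+s+\nu)(L+s+\nu-1).
\end{equation}
The eigenvalue is the product of these two expressions with $-g/32\nu^2$. It vanishes for $s=0,1$, and equals (\ref{gamma}) for $s=k+2$.

States with two $b$ quanta work in the same way. The relevant vectors are $F_{MLm}|0\rangle$ with $M=-(4\nu+L+2k)$. Their squared norms are given by the right side of (\ref{norm}) with $s=k$, and now
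\begin{equation}
\Pi=16\,(k+\nu)(k+\nu+1)(k+L+2\nu)(k+L+2\nu+1).
\end{equation}
The eigenvalue is again (\ref{gamma}). We have not yet used supersymmetry, which requires this equality, so it is a first check of (\ref{H4}).

\subsection{The Full Supermultiplet}

The supersymmetric brane action is invariant under the superisometries of the background. The giant graviton preserves a subalgebra $\alg$ with sixteen supercharges, and its quanta fill the representation $\cV=\bigoplus_{\ell\ge1}\cV_\ell$ given below.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
 & $\alg$ & $\cV_\ell$\\
\hline
D3 & $su(2|2)^2$, with common center $H$ & ${\rm Sym}^\ell\,\mathbb{C}^{2|2}\otimes{\rm Sym}^\ell\,\mathbb{C}^{2|2}$\\
M2 & $su(2|4)$ & ${\rm Sym}^{2\ell}\,\mathbb{C}^{2|4}$\\
M5 & $su(4|2)$ & tensors of $\mathbb{C}^{4|2}$ with diagram $(\ell,\ell)$\\
\hline
\end{tabular}
\end{center}
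This is the known linearized spectrum; see \cite{das,multispin} and, for the multiplets in the plane-wave limit, \cite{dsv2,msv,ssj}. The decomposition does not depend on $r_0$. Indeed, $a_\ell$ saturates a unitarity bound and generates $\cV_\ell$, and these multiplets use up all the harmonics of the worldvolume fields.

A state of $\cV_\ell$ is a tensor with $n_B$ bosonic and $n_F$ fermionic indices, where $n_B+n_F=2\ell$. The bosonic indices are spinor indices of $SO(p+1)$, and the energy is $H_2=\frac12(n_B+\nu n_F)$. The states with $n_F=0$ are the quanta $a_\ell$. Those with the largest possible value, $n_F=4$, are the quanta $b_{\ell-2}$. If $\Sigma$ is the angular momentum in one plane of $\mathbb{R}^{p+1}$, every quantum obeys $H_2\ge\Sigma$, and only $a$ quanta can saturate this inequality.

Put the full Hamiltonian in normal form, $H=H_2+H_3+H_4+\dots$. Because the truncation of Section 2 is consistent, the terms containing only $a$ and $b$ oscillators are those already found. An unbroken supercharge has an expansion $Q=Q_2+Q_3+\dots$, where $Q_2$ gives the action of $\alg$ on $\cV$, and it obeys $\{H,Q\}=icQ$ for a constant $c$. (The phase which accounts for the $p_\chi$ charge of $Q$ contributes to this bracket only beyond fourth order, since $H_2$ is independent of $p_\chi$.) At third order,
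\begin{equation}
\{H_3,Q_2\}=icQ_3-\{H_2,Q_3\}.
\end{equation}
The left side is an eigenfunction of $\{H_2,\cdot\,\}$ with eigenvalue $ic$, and the right side has no component with that eigenvalue. Thus $\{H_3,Q_2\}=0$. If $H_3=0$, the same argument at fourth order gives $\{H_4,Q_2\}=0$.

Now consider an invariant resonant vertex which turns one quantum into several. It is determined by its action on the highest weight state of each $\cV_\ell$, which is an $a$ quantum with $H_2=\Sigma=\ell$. The image also has $H_2=\Sigma$, so it consists of $a$ quanta alone. Section 2 shows that there is no such cubic or quartic vertex. Vertices with only creation operators are not resonant, since all frequencies are positive. Together with hermiticity, this shows first that $H_3=0$, and then that $H_4$ conserves the number of quanta. It is therefore specified by a $\alg$-invariant operator $h$ on two-particle states.

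To find $h$ we use the theory of tensor representations of $gl(d_0|d_1)$ \cite{br}. Such representations are completely reducible, their irreducible components are labeled by Young diagrams, and they multiply by the Littlewood-Richardson rule. In our three cases, every diagram in $\cV_{\ell_1}\otimes\cV_{\ell_2}$ has at most $d_0$ rows: two for the M2 and for each factor of the D3, and four for the M5.

Every irreducible component therefore contains tensors with only bosonic indices. These form its top level, that is, the subspace annihilated by all supercharges which turn a fermionic index into a bosonic one. It follows that the states with two $a$ quanta are exactly the two-particle states annihilated by those supercharges, and that they generate all two-particle states.

The first property implies that $h$ maps the $aa$ states to themselves, so that on them it is the operator diagonalized in Section 3.1. The second implies that the eigenspaces of $h$ are the $\alg$-modules generated by the eigenspaces found there. This establishes (\ref{gamma}) for all fields.

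The argument also shows that $h$ conserves the total $n_F$, so it maps the $bb$ states to themselves. In particular $(b_0^\dagger)^2|0\rangle$ is an eigenvector with eigenvalue $\gamma_{0,0}=-p(p+1)g$. The state $(b_0^\dagger)^n|0\rangle$ is then an eigenstate of $H_2+H_4$, with energy
\begin{equation}
H=(p-1)\,n-\tfrac12\,p(p+1)\,g\,n(n-1).
\label{breathing}
\end{equation}

\section{Remark on Spherical Oscillations}

We can test (\ref{breathing}) in real variables by the method of \cite{ouyang}, and at the same time sum that method to all orders. For a spherical brane choose $\tau$ so that $-G_{\tau\tau}=r^{2p}$. Write $p_\xi=-\ep\cN\kappa$, $p_\chi=\ep\cN w$ and $\mu^2=\ep(\kappa^2-w^2)$. The action (\ref{action}) gives $\dot\chi=w$, $p_r=\cN\dot r/(1+\ep r^2)$ and
\begin{equation}
\dot r^2=\mu^2(1+\ep r^2)-r^2(r^{2\nu}-\kappa)^2 .
\label{rdot}
\end{equation}
The Bohr-Sommerfeld condition is $2\pi n=\cN\oint d\rho\sqrt{\mu^2-W^2}$, where
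\begin{equation}
d\rho=\frac{dr}{\sqrt{1+\ep r^2}},\qquad W=\frac{r(r^{2\nu}-\kappa)}{\sqrt{1+\ep r^2}} .
\end{equation}
For small $\mu$ we may use $W$ as the integration variable. The coefficient of $W^{2k}$ in $d\rho/dW$ is a residue, which in terms of $x=r^{2\nu}$ is
\begin{equation}
{\rm Res}\,\frac{d\rho}{W^{2k+1}}=\frac{1}{2\nu}\,{\rm Res}_{x=\kappa}\,\frac{(\ep+x^{-1/\nu})^k\,dx}{x\,(x-\kappa)^{2k+1}} .
\end{equation}
Using $\int_{-\mu}^{\mu}W^{2k}\sqrt{\mu^2-W^2}\,dW=2\pi\frac{(2k)!}{k!(k+1)!}(\mu^2/4)^{k+1}$, we obtain
\begin{equation}
n=\frac{\cN}{\nu}\sum_{k\ge0}\frac{(\mu^2/4)^{k+1}}{k!\,(k+1)!}\,\frac{d^{2k}}{d\kappa^{2k}}\frac{(\ep+\kappa^{-1/\nu})^k}{\kappa}.
\label{allorders}
\end{equation}
This series converges for small $\mu$.

Now substitute $\mu^2=2\kappa H/\cN-\ep H^2/\cN^2$. The first two terms give $H=2\nu n-(\nu+1)(2\nu+1)gn^2+\dots$, which agrees with (\ref{breathing}) at large $n$. For D3-branes, keeping one more term gives
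\begin{equation}
E-J=2n-\frac{6Nn^2}{J^2}-\left(\frac{24N^2}{J^4}+\frac{(16\ep-12)N}{J^3}\right)n^3+\dots .
\end{equation}
Thus the two kinds of D3-brane, whose two-body forces are identical, differ in their three-body forces.

\section{D3-Branes in $AdS_5\times S^5$}

\subsection{The Spectrum}

For either kind of D3-brane, (\ref{gamma}) becomes
\begin{equation}
\gamma_{k,L}=-\frac{N}{J^2}\,(k+1)(k+2)(k+L+2)(k+L+3).
\label{d3}
\end{equation}
The multiplet $\cW_{k,L}$ has $E-J=L+2k+4+\gamma_{k,L}$, and its diagram is $(L+k+2,k+2)$ under each $su(2|2)$.

This representation occurs in $\cV_{\ell_1}\otimes\cV_{\ell_2}$ for the $L+1$ ordered pairs with $\ell_1+\ell_2=L+2k+4$ and $|\ell_1-\ell_2|\le L$. By (\ref{prop}), the probability of finding a given pair in $\cW_{k,L}$ is proportional to the coefficient of $C^1_L$ in $C^1_{\ell_1}C^1_{\ell_2}$. These polynomials are $SU(2)$ characters, so the coefficient is one, and each pair has probability $1/(L+1)$. After symmetrization there are $\lfloor L/2\rfloor+1$ degenerate multiplets with these quantum numbers. Only this one combination is shifted.

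Equation (\ref{old}) also has a direct analogue for each harmonic. Let $\zeta=x_1+ix_2$ on the unit $S^3$ and take $f=\sqrt n\,\zeta^\ell e^{i(\ell+2)T}$. This is a rotating wave with $n$ quanta in the mode $b_\ell$ of maximal spin. No other oscillator has the same values of $H_2$, $\Sigma$ and $\sum(\bar aa-\bar bb)$. Since $H_4$ conserves all three, the wave solves the resonant equations. It has $\int_{S^3}|f|^4=n^2/(2\ell+1)$, and the relevant eigenvalue is $\Pi(-2\ell-4,2\ell)=64(\ell+1)(2\ell+3)$. Its energy is therefore
\begin{equation}
E-J=(\ell+2)\,n-\frac{2(\ell+1)(2\ell+3)}{2\ell+1}\,\frac{n^2N}{J^2}+\dots ,
\end{equation}
which reduces to (\ref{old}) at $\ell=0$.

\subsection{Ripples on a Pulsating Brane}

We now check the complex gauge and the supersymmetry argument together. Consider a brane in $AdS_5$ with $n$ breathing quanta, and a small displacement $\theta\propto Y_{\ell m}$, $\ell\ge1$, along one of the four transverse directions of $S^5$. This field played no part in Section 2.

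We first compute its frequency directly. In the gauge of Section 4 its quadratic Lagrangian is $\frac N2\int_{S^3}[\dot\theta^2-w^2\theta^2-r^4(\nabla\theta)^2]$. Set $r^2=\kappa/(1+z)$, $\eta=\kappa\tau$ and $\delta=\mu^2/\kappa^2$. Equation (\ref{rdot}) and the equation for $\theta$ become
\begin{gather}
\Big(\frac{dz}{d\eta}\Big)^2=4\Big[\delta(1+z)^2+\frac{\delta}{\kappa}(1+z)^3-z^2\Big],\\
\frac{d^2\theta}{d\eta^2}+\Big[1-\delta+\frac{\ell(\ell+2)}{(1+z)^2}\Big]\theta=0 .
\end{gather}
Through order $\delta$ the background is $z=z_1\cos2\eta+\delta(1+\frac{3}{2\kappa})$, with $z_1^2=\delta(1+\frac1\kappa)$.

A small term $c\cos2\eta$ added to a squared frequency $\omega_0^2$ shifts the squared Floquet frequency by $-c^2/[8(\omega_0^2-1)]$. Here $\omega_0=\ell+1$ and $c=-2\ell(\ell+2)z_1$. (For $\ell=1$ there could also be a parametric resonance at this order, but its direct and second-order amplitudes, $\pm\frac94z_1^2$, cancel.) Including the average of $(1+z)^{-2}$, we find
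\begin{equation}
\omega^2=(\ell+1)^2(1-\delta)-2\ell(\ell+2)\,\delta/\kappa .
\end{equation}
To convert to global time, note that $\chi=\sqrt{1-\delta}\,\eta$, and that the mean of $d\chi/dt$ is $\pa E/\pa J=1+O(n^2)$. Also $\delta/\kappa=4gn$ to leading order, by (\ref{allorders}). The frequency of the ripple is thus
\begin{equation}
\ell+1-\frac{4\ell(\ell+2)}{\ell+1}\,gn .
\label{floquet}
\end{equation}

According to Section 3, the shift should equal $n$ times the expectation value of $h$ in the state $\theta_\ell b_0$. Represent ${\rm Sym}\,\mathbb{C}^{2|2}$ by polynomials in bosonic variables $y_i^\alpha$ and fermionic variables $\vartheta_i^a$, where $i=1,2$ labels the quantum. The $SU(2)$ acting on $i$ commutes with $su(2|2)$, and the diagram $(\lambda_1,\lambda_2)$ has spin $(\lambda_1-\lambda_2)/2$ under it.

In each of the two factors, the state $\theta_\ell\otimes b_0\in\cV_{\ell+1}\otimes\cV_2$ is $(y_1^1)^\ell\,\vartheta_1^1\,\vartheta_2^1\vartheta_2^2$. The product $\vartheta_1^1\vartheta_2^1$ is a singlet, so this is the highest state of spin $\ell/2$ times the lowest state of spin $1/2$. With probability $\ell/(\ell+1)$ it has spin $(\ell-1)/2$, which is the diagram of $\cW_{0,\ell-1}$. Otherwise its diagram is $(\ell+2,1)$, which is not shifted. Including the probability $1/\ell$ from Section 5.1 and a factor of two from symmetrization, we get
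\begin{equation}
\langle\theta_\ell b_0|h|\theta_\ell b_0\rangle=\frac{2}{\ell}\Big(\frac{\ell}{\ell+1}\Big)^2\gamma_{0,\ell-1}=-\frac{4\ell(\ell+2)}{\ell+1}\,g .
\end{equation}
This agrees with (\ref{floquet}) for every $\ell$ and every value of $J/N$.

\section{M-Branes in $AdS_4\times S^7$ and $AdS_7\times S^4$}

The shift $\delta E$ in the dimension of $\cW_{k,L}$ is $\gamma_{k,L}$ for a brane in AdS and $\gamma_{k,L}/\nu$ for a brane on the sphere. For M2-branes, (\ref{gamma}) gives
\begin{equation}
\delta E=-\frac{\Gamma(k+\frac52)\,(k+L+2)!}{k!\;\Gamma(k+L+\frac32)}\times
\begin{cases}
8N/J^3 & \text{in }AdS_4,\\
4N^2/J^3 & \text{in }S^4,
\end{cases}
\end{equation}
for the multiplet with $su(2|4)$ diagram $(2L+2k+4,\,2k+4)$. For M5-branes,
\begin{equation}
\delta E=-\frac{(k+1)_3\,(k+L+3)_3}{24}\times
\begin{cases}
N/J^{3/2} & \text{in }AdS_7,\\
N^{1/2}/J^{3/2} & \text{in }S^7,
\end{cases}
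\end{equation}
for the multiplet with $su(4|2)$ diagram $(L+k+2,\,L+k+2,\,k+2,\,k+2)$.

Setting $k=L=0$ and multiplying by the number of pairs, $n^2/2$ at large $n$, gives
\begin{equation}
-\frac{12Nn^2}{J^3},\qquad-\frac{6N^2n^2}{J^3},\qquad-\frac{15Nn^2}{2J^{3/2}},\qquad-\frac{15N^{1/2}n^2}{2J^{3/2}} .
\end{equation}
These are the four M-brane corrections found in \cite{ouyang}.

\section{Comments and Interpretation}

Every $\gamma_{k,L}$ is negative, so $H_4$ is negative semidefinite on the whole Fock space. The attraction between breathing quanta noticed in \cite{ouyang} is thus an instance of a general rule: the leading interaction raises no level of any of the six branes. The multiplet $\cV_1$ does not interact at all, since $\cW_{k,L}$ involves only $\ell_1,\ell_2\ge k+2$. This is as it should be, because $\cV_1$ consists of the Goldstone modes of the broken symmetries. For three or more quanta, (\ref{gamma}) reduces each level to the diagonalization of an explicit finite matrix, the sum of $h$ over pairs. We have not diagonalized these matrices in general.

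The equality of the two-body forces on the two kinds of brane has a simple origin. The sign $\ep$ multiplies the kinetic term but not the vertex (\ref{L1}), and the four external legs bring in its square. A related unification has been found for giant graviton correlators \cite{chjz}.

Our derivation also bears on the proposal of \cite{ouyang} that the anomalous dimensions of branes in $AdS_5$ come from loop corrections to the Coulomb branch effective action. Map the cylinder to flat space and set $Z=e^A$, $\bar Z=e^B$. The only interaction we needed is then
\begin{equation}
\frac{N}{16\pi^2}\int d^4x\,\frac{(\pa Z)^2(\pa\bar Z)^2}{|Z|^4}.
\end{equation}
This is a superpartner of the $F^4$ term, which is generated at one loop and is not further renormalized \cite{ds}. We therefore expect (\ref{d3}), including the coefficient 6 in (\ref{old}), to hold for branes in $AdS_5$ at any coupling, provided that $g_{YM}^2J$ is large enough for the W-bosons to be heavy. This expectation assumes the effective description of \cite{hashimoto}. We have not derived it in the gauge theory.

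What we have derived are coefficients in the perturbative expansion of the probe action. We make no claim about the convergence of the full normal form. The expansion requires $n\ll\cN$ at fixed $r_0$ and fixed mode numbers. The wavelengths must also be long compared with the string or Planck length.

Finally, we have not computed backreaction, and can only estimate it. Let $G_N$ be Newton's constant in AdS units. Exchange of bulk fields between two quanta is of order $G_N$, which is parametrically smaller than $g$ in all six cases. The field of the brane itself may shift single quanta, or mix them with degenerate bulk modes. Power counting puts such shifts at order $\cN G_N$ per quantum, so the two-body force should dominate when $n\gg\cN^2G_N$. For D3-branes this is the condition $n\gg1$ already imposed in \cite{ouyang}. It is no restriction for M2-branes, while for M5-branes it requires $n\gg N^{1/2}$ in $S^7$ and $n\gg N$ in $AdS_7$. If supersymmetry removes these one-body effects, then (\ref{gamma}) gives the leading anomalous dimensions of the two-impurity operators in the full theory in every case. Deciding this requires coupling the worldvolume modes to supergravity.

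\end{document}
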